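\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\baselineskip=17pt

\title[The asymptotic formula for prime number races]{A short proof of the asymptotic formula for prime number races}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Assuming the Generalized Riemann Hypothesis and the Grand Simplicity Hypothesis, Y. Lamzouri obtained an asymptotic formula, for fixed $r$ and large $q$, for the logarithmic density of the set on which $\pi(x;q,a_1)>\dots>\pi(x;q,a_r)$. We give a short proof of this formula with the same error term. One inequality for the Bessel function $J_0$ and one shift of contour show that the limiting distribution of the race is Gaussian up to an error $O_r(1/N_q)$ in total variation, where $N_q$ is the variance. The formula is then a Taylor expansion. We also give short deductions of Lamzouri's theorem that the largest bias has order $1/\log q$ when $r\geq 3$, and of the formula of D. Fiorilli and G. Martin for $r=2$.
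\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent The study of prime number races goes back to a letter of 1853, in which Chebyshev remarked on the apparent excess of primes of the form $4n+3$ over those of the form $4n+1$. The general problem, named after Shanks and R\'enyi, compares $r\geq 2$ progressions to a modulus $q$. Write $\mathcal{A}_r(q)$ for the set of $r$-tuples of distinct reduced residue classes modulo $q$, and $\pi(x;q,a)$ for the number of primes $p\leq x$ in the class $a$. Given $(a_1,\dots,a_r)\in\mathcal{A}_r(q)$, one asks for the size of the set $P$ of $x\geq 2$ with
$$\pi(x;q,a_1)>\pi(x;q,a_2)>\dots>\pi(x;q,a_r).$$

Throughout the paper we assume the Generalized Riemann Hypothesis (GRH) and the Grand Simplicity Hypothesis (GSH). The latter asserts that the non-negative ordinates of the non-trivial zeros of the Dirichlet $L$-functions modulo $q$ are linearly independent over $\mathbb{Q}$; in particular, none of them is $0$. Under these hypotheses M. Rubinstein and P. Sarnak \cite{RS} proved that the logarithmic density
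$$\delta_{q;a_1,\dots,a_r}:=\lim_{x\to\infty}\frac{1}{\log x}\int_{P\cap[2,x]}\frac{dt}{t}$$
exists, and that for fixed $r$ the largest bias
$$\Delta_r(q):=\max_{(a_1,\dots,a_r)\in\mathcal{A}_r(q)}\left|\delta_{q;a_1,\dots,a_r}-\frac{1}{r!}\right|$$
tends to $0$ as $q\to\infty$. D. Fiorilli and G. Martin \cite{FiM} showed that $\Delta_2(q)=q^{-1/2+o(1)}$, and Y. Lamzouri \cite{La1} discovered that the decay is far slower once there is a third competitor.

\begin{thma}[Lamzouri]
Under GRH and GSH, $\Delta_r(q)\asymp_r 1/\log q$ for each fixed $r\geq 3$ and all large $q$.
\end{thma}

This is one of several consequences of the main theorem of \cite{La1}, an asymptotic formula for $\delta_{q;a_1,\dots,a_r}$ which we state as Theorem \ref{main} below. Our purpose is to give a simpler proof of that formula.

The original proof inverts the Fourier transform of the limiting distribution of the race. It estimates the transform in three separate ranges, expands it to high order in the innermost one, and truncates the distribution by a large deviation bound. It also needs an asymptotic formula for the variance $N_q\sim\phi(q)\log q$ and an arithmetic bound for the covariances.

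Later authors compared the race with the Gaussian vector that has the same covariances. For fixed $r$, Lamzouri \cite{La2} did this with an error $O(q^{-1/4})$, and A. Harper and Lamzouri \cite{HL} obtained $O(\phi(q)^{-1/8})$ by Stein's method. These papers, like that of K. Ford, Harper and Lamzouri \cite{FHL} which uses Lindeberg's method, are aimed at the case where $r$ grows with $q$. A. Bailleul and M. Hayani \cite{BH}, working over number fields, deduced an error $O(N_q^{-1/2})$ from a multidimensional Berry--Esseen inequality. These bounds do not recover Theorem \ref{main}, which requires an error $O(1/N_q)$. The work closest to ours is that of J. Lin and G. Martin \cite{LM}. They reach $O(1/N_q)$ when $r=3$, $a_1^2\equiv a_2^2\equiv a_3^2\bmod q$, and the $a_j$ are all squares or all non-squares. In that case the race reduces to three independent variables, whose densities they compare with Gaussian ones by estimating the characteristic functions and their second derivatives. They also recommend taking a Gaussian ordering probability as the main term in every race, and we follow this advice.

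Our observation is that $J_0(w)$ and $e^{-w^2/4}$ have a common majorant on the whole complex plane which behaves well under multiplication. This gives a single estimate for the Fourier transform, valid at all frequencies and off the real domain. As a result neither the transform nor the distribution has to be truncated, and no smoothing is needed. Apart from the work of Rubinstein and Sarnak, the only fact about $L$-functions used for Theorem \ref{main} is that each of them has a zero of bounded height.

The individual devices are classical. Replacing factors one at a time is standard in proofs of the central limit theorem, and shifts of contour appear in the local limit theorems of W. Richter \cite{Ri}. Our use of Bernoulli's inequality is akin to the convexity arguments by which U. Haagerup \cite{Ha} and K. Ball \cite{Ba} bound products of characteristic functions.

\section{Detailed statement of results}

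From now on $r\geq 2$ is fixed, $q$ is large in terms of $r$, and $(a_1,\dots,a_r)\in\mathcal{A}_r(q)$. Implied constants depend at most on $r$. We write $\|\cdot\|$ for the Euclidean norm, $|\cdot|_\infty$ for the largest absolute value of an entry of a vector or matrix, and
$$W:=\{x\in\R^r: x_1>x_2>\dots>x_r\}.$$
The letter $\chi$ denotes a character modulo $q$, the principal one being $\chi_0$, and $\gamma_\chi$ runs over the ordinates of the non-trivial zeros of $L(s,\chi)$.

We start from the following result of Rubinstein and Sarnak \cite{RS}. Under GRH and GSH there is a probability measure $\mu=\mu_{q;a_1,\dots,a_r}$ on $\R^r$ such that $\delta_{q;a_1,\dots,a_r}=\mu(W)$ and, for $t\in\R^r$,
\begin{equation}\label{RS}
\hat\mu(t):=\int_{\R^r}e^{-it\cdot x}d\mu(x)=\exp\Big(i\sum_{j=1}^rC_q(a_j)t_j\Big)\prod_{\chi\neq\chi_0}\prod_{\gamma_\chi>0}J_0\Bigg(\frac{2\big|\sum_{j=1}^r\chi(a_j)t_j\big|}{\sqrt{\frac14+\gamma_\chi^2}}\Bigg).
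\end{equation}
Here $C_q(a):=\#\{b\bmod q: b^2\equiv a\}-1$ and $J_0(w)=\sum_{k\geq0}(-w^2/4)^k/k!^2$.

We keep the notation of \cite{La1}. Thus
$$N_q:=\sum_{\chi\neq\chi_0}\sum_{\gamma_\chi>0}\frac{2}{\frac14+\gamma_\chi^2},\qquad B_q(a,b):=\sum_{\chi\neq\chi_0}\sum_{\gamma_\chi>0}\frac{\chi(a/b)+\chi(b/a)}{\frac14+\gamma_\chi^2},$$
and $C_q:=\max_j|C_q(a_j)|$, $B_q:=\max_{j<k}|B_q(a_j,a_k)|$. With $g_0(x):=(2\pi)^{-r/2}e^{-\|x\|^2/2}$, put
\begin{gather*}
\alpha_j(r):=\int_Wx_jg_0(x)\,dx,\qquad \lambda_j(r):=\int_W(x_j^2-1)g_0(x)\,dx,\\
\beta_{j,k}(r):=\int_Wx_jx_kg_0(x)\,dx.
\end{gather*}
The main result is the following, which is Theorem 1 of \cite{La1}.

\begin{Thm}[Lamzouri]\label{main}
Suppose that GRH and GSH hold, and let $r\geq2$ be fixed. For large $q$, uniformly in $(a_1,\dots,a_r)\in\mathcal{A}_r(q)$,
\begin{align*}
\delta_{q;a_1,\dots,a_r}={}&\frac1{r!}-\frac{1}{\sqrt{N_q}}\sum_{j}\alpha_j(r)C_q(a_j)+\frac1{N_q}\sum_{j<k}\beta_{j,k}(r)B_q(a_j,a_k)\\
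&+\frac{1}{2N_q}\Big(\sum_j\lambda_j(r)C_q(a_j)^2+2\sum_{j<k}\beta_{j,k}(r)C_q(a_j)C_q(a_k)\Big)\\
&+O_r\Big(\frac1{N_q}+\frac{C_qB_q}{N_q^{3/2}}+\frac{B_q^2}{N_q^2}\Big).
\end{align*}
\end{Thm}

We deduce it from a local limit theorem. Let $E$ be a real symmetric $r\times r$ matrix with zero diagonal and $|E|_\infty\leq 1/(2r)$. The eigenvalues of $I+E$ then lie in $[1/2,3/2]$, and we let
$$g_E(x):=\frac{\exp\left(-\frac12x^T(I+E)^{-1}x\right)}{(2\pi)^{r/2}\sqrt{\det(I+E)}},\qquad G(m,E):=\int_Wg_E(x-m)\,dx.$$
So $G(m,E)$ is the probability that a Gaussian vector with mean $m$ and covariance matrix $I+E$ lies in $W$. To our race we attach the vector
$$m_q:=-\frac{1}{\sqrt{N_q}}\big(C_q(a_1),\dots,C_q(a_r)\big)$$
and the matrix $E_q$ with zero diagonal and off-diagonal entries $B_q(a_j,a_k)/N_q$. Finally, let $X$ be a random vector with law $\mu$, and set $Y:=X/\sqrt{N_q}-m_q$.

\begin{Thm}\label{local}
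In the setting of Theorem \ref{main}, suppose that
\begin{equation}\label{small}
B_q\leq N_q/(2r).
\end{equation}
Then $Y$ has a continuous density $f$, and
$$f(x)=g_{E_q}(x)+O_r\big(e^{-\|x\|}/N_q\big)\qquad\text{for all }x\in\R^r.$$
\end{Thm}

As $W$ is a cone, $X\in W$ if and only if $Y+m_q\in W$. Hence $\delta_{q;a_1,\dots,a_r}=\int_Wf(x-m_q)\,dx$, and integration gives

\begin{Cor}\label{gauss}
Under the hypotheses of Theorem \ref{local},
$$\delta_{q;a_1,\dots,a_r}=G(m_q,E_q)+O_r(1/N_q).$$
\end{Cor}

\emph{Remark 1.} Condition \eqref{small} in fact holds for all large $q$, by Proposition \ref{cov}. Corollary \ref{gauss} therefore extends the error term of Lin and Martin to every race with a fixed number of competitors. We do not need this for Theorem \ref{main}, which is trivial when \eqref{small} fails.

For completeness we also prove Theorem A, in the two-sided form given in Theorem 2 of \cite{La1}.

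\begin{Thm}[Lamzouri]\label{extreme}
Suppose that GRH and GSH hold, and let $r\geq 3$ be fixed. For large $q$ we have $\Delta_r(q)\ll_r1/\log q$. Moreover, there is $c(r)>0$ such that $\delta_{q;a_1,\dots,a_r}-1/r!$ is larger than $c(r)/\log q$ for one tuple in $\mathcal{A}_r(q)$, and smaller than $-c(r)/\log q$ for another.
\end{Thm}

Section 3 contains the estimate for the Fourier transform, and Section 4 completes the proofs of Theorems \ref{main} and \ref{local}. The remaining sections are applications: Theorem \ref{extreme} is proved in Section 5, and the formula of Fiorilli and Martin in Section 6.

\section{The Fourier transform $\hat\mu_{q;a_1,\dots,a_r}$ at complex points}

We first record two crude bounds.

\begin{lem}\label{crude}
We have $N_q\gg\phi(q)$ and $C_q^3\ll\sqrt{N_q}$.
\end{lem}

\begin{proof}
If $\chi\neq\chi_0$ has conductor $q_\chi^*$ and $T\geq2$, the number of ordinates with $|\gamma_\chi|\leq T$ is $\frac T\pi\log\frac{q_\chi^*T}{2\pi e}+O(\log (q_\chi^*T))$; see \cite[Chapter 16]{Da}. This is positive when $T$ is a large absolute constant. The ordinates for $\overline\chi$ are the negatives of those for $\chi$, so
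$$N_q=\sum_{\chi\neq\chi_0}\sum_{\gamma_\chi}\frac{1}{\frac14+\gamma_\chi^2}\gg\phi(q).$$
The second bound follows, because a reduced class has at most $2^{\omega(q)+1}=q^{o(1)}$ square roots, where $\omega(q)$ is the number of primes dividing $q$.
\end{proof}

The next lemma provides the majorant on which the proof rests.

\begin{lem}\label{bessel}
There is an absolute constant $0<c\leq 1/8$ such that the function
$$M(w):=e^{(\im w)^2}(1+|w|^2)^{-c}$$
satisfies, for all $w\in\C$,
$$|J_0(w)|\leq M(w),\qquad |e^{-w^2/4}|\leq M(w),\qquad |J_0(w)-e^{-w^2/4}|\ll|w|^4M(w).$$
\end{lem}

\begin{proof}
Write $v=\im w$. The second inequality holds for any $c\leq1/4$, since
\begin{equation}\label{exp}
e^{-v^2}|e^{-w^2/4}|\leq e^{-|w|^2/4}\leq(1+|w|^2)^{-1/4}.
\end{equation}
By the power series, $J_0(w)=e^{-w^2/4}+O(|w|^4)$ for $|w|\leq1$. This gives the third inequality for $|w|\leq 1$, and for $|w|>1$ it follows from the other two.

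For the first inequality we use the classical facts (see \cite[\S\S2.2 and 7.21]{Wa})
$$J_0(w)=\frac1\pi\int_0^\pi\cos(w\cos\theta)\,d\theta,\qquad J_0(w)\ll |w|^{-1/2}e^{|v|}\quad(|w|\geq1).$$
Put $K(w):=e^{-v^2}|J_0(w)|$. Near $0$ we have $K(w)\leq1-|w|^2/4+O(|w|^4)$ by \eqref{exp}, and near infinity $K(w)\ll|w|^{-1/2}$. Hence $K(w)\leq(1+|w|^2)^{-1/8}$ outside some annulus $R^{-1}\leq|w|\leq R$. The integral shows that $|J_0(w)|\leq\cosh v\leq e^{v^2/2}$, and that $|J_0(w)|<1$ for real $w\neq0$. Thus $K(w)<1$ for every $w\neq0$, and the maximum of $K$ on the annulus is less than $1$. So $K(w)\leq(1+|w|^2)^{-c}$ everywhere if $c$ is small enough.
\end{proof}

Number the pairs $(\chi,\gamma_\chi)$ occurring in \eqref{RS} by $n=1,2,\dots$. For the $n$-th pair and $z\in\C^r$ define
\begin{equation}\label{Qn}
Q_n(z):=\frac{\big(\sum_jz_j\re\chi(a_j)\big)^2+\big(\sum_jz_j\im\chi(a_j)\big)^2}{N_q(\frac14+\gamma_\chi^2)},\qquad\tau_n:=\frac{r}{N_q(\frac14+\gamma_\chi^2)}.
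\end{equation}
The Cauchy--Schwarz inequality and the definition of $N_q$ give
\begin{equation}\label{tau}
|Q_n(z)|\leq\tau_n\|z\|^2,\qquad\tau_n\leq\frac{4r}{N_q},\qquad\sum_n\tau_n=\frac r2.
\end{equation}
For real $t$ the numerator of $Q_n(t)$ is $|\sum_j\chi(a_j)t_j|^2$. Expanding it, we find
$$Q(t):=\sum_nQ_n(t)=\tfrac12\,t^T(I+E_q)t.$$
Therefore $e^{-Q(t)}$ is the Fourier transform of $g_{E_q}$, while by \eqref{RS} that of the law of $Y$ is $\prod_nJ_0(2\sqrt{Q_n(t)})$. We consider their difference
$$H(z):=\prod_nJ_0\big(2\sqrt{Q_n(z)}\big)-\prod_ne^{-Q_n(z)}\qquad(z\in\C^r).$$
Since $J_0$ is even, the choice of square root is immaterial and every factor is entire. On a compact set the $n$-th factors are $1+O(\tau_n)$, so $H$ is entire.

\begin{pro}\label{fourier}
Assume \eqref{small}. For all $t,s\in\R^r$ with $\|s\|\leq1$,
$$H(t+is)\ll_r\frac{1}{N_q(1+\|t\|^2)^{r}}.$$
\end{pro}

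\begin{proof}
Let $w_n:=2\sqrt{Q_n(t+is)}$. Replace $J_0(w_n)$ by $e^{-w_n^2/4}$ one factor at a time in the partial products, and pass to the limit. Lemma \ref{bessel} and \eqref{tau} give
\begin{equation}\label{swap}
H(t+is)\ll\Big(\sum_n|w_n|^4\Big)\prod_nM(w_n)\ll\frac{(1+\|t\|^2)^2}{N_q}\prod_nM(w_n).
\end{equation}
As $Q_n$ is a sum of squares of real linear forms,
$$4Q_n(t)-4Q_n(s)=\re (w_n^2)\leq|w_n|^2\leq4Q_n(t)+4Q_n(s).$$
It follows that
$$(\im w_n)^2=\frac{|w_n|^2-\re (w_n^2)}{2}\leq4Q_n(s),\qquad1+4Q_n(t)\leq(1+|w_n|^2)e^{4Q_n(s)}.$$
Hence $M(w_n)\leq e^{8Q_n(s)}(1+4Q_n(t))^{-c}$. Since $Q(s)\leq r/2$, we obtain
\begin{equation}\label{prodM}
\prod_nM(w_n)\leq e^{4r}\prod_n(1+4Q_n(t))^{-c}.
\end{equation}

Now let $\eta:=c/(r+2)$, and for $t\neq0$ write $4Q_n(t)=\theta_n\eta\|t\|^2$. By \eqref{tau} and Lemma \ref{crude} we have $0\leq\theta_n\leq1$ when $q$ is large. Also $4Q(t)\geq\|t\|^2$ by \eqref{small}, so $\sum_n\theta_n\geq1/\eta$. Bernoulli's inequality $1+\theta y\geq(1+y)^\theta$, valid for $0\leq\theta\leq1$ and $y\geq0$, yields
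$$\prod_n(1+4Q_n(t))^{-c}\leq(1+\eta\|t\|^2)^{-c/\eta}\ll(1+\|t\|^2)^{-r-2}.$$
This also holds for $t=0$. Inserting it in \eqref{prodM} and \eqref{swap} finishes the proof.
\end{proof}

\section{The asymptotic formula for the densities $\delta_{q;a_1,\dots,a_r}$}

The main terms of Theorem \ref{main} come from the following expansion.

\begin{lem}\label{taylor}
For $|m|_\infty\leq1$ and $|E|_\infty\leq1/(2r)$,
\begin{align*}
G(m,E)={}&\frac1{r!}+\sum_j\alpha_j(r)m_j+\frac12\sum_j\lambda_j(r)m_j^2+\sum_{j<k}\beta_{j,k}(r)(E_{jk}+m_jm_k)\\
&+O_r\big(|m|_\infty^3+|m|_\infty|E|_\infty+|E|_\infty^2\big).
\end{align*}
\end{lem}

\begin{proof}
Regard $g_E(x-m)$ as a function of the $m_j$ and of the $E_{jk}$ with $j<k$. The eigenvalues of $I+E$ lie in $[1/2,3/2]$, so its partial derivatives of order at most $3$ are $\ll(1+\|x\|)^6e^{-\|x-m\|^2/3}$. We may therefore differentiate $G$ three times under the integral sign, and the derivatives are bounded.

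By symmetry $G(0,0)=1/r!$. At $(m,E)=(0,0)$ the operators
$$\frac{\partial}{\partial m_j},\qquad\frac{\partial^2}{\partial m_j^2},\qquad\frac{\partial^2}{\partial m_j\partial m_k},\qquad\frac{\partial}{\partial E_{jk}}\qquad(j<k)$$
send $g_E(x-m)$ to $g_0(x)$ times $x_j$, $x_j^2-1$, $x_jx_k$ and $x_jx_k$ respectively. For the last of these, note that $(I+E)^{-1}=I-E+O(|E|_\infty^2)$, and that $\det(I+E)=1+O(|E|_\infty^2)$ because $E$ has trace $0$. Now apply Taylor's theorem to second order. The quadratic terms that involve $E$, and the cubic remainder, are within the stated error.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By Proposition \ref{fourier} with $s=0$, the Fourier transform $H+e^{-Q}$ of the law of $Y$ is integrable. So $Y$ has a continuous density $f$, and
$$f(x)-g_{E_q}(x)=(2\pi)^{-r}\int_{\R^r}e^{it\cdot x}H(t)\,dt.$$
Choose a unit vector $s$ with $s\cdot x=\|x\|$, and orthonormal coordinates for $t$ whose first axis points along $s$. By Cauchy's theorem we may move the first variable from $\R$ to $\R+i$, since Proposition \ref{fourier} gives uniform decay in the strip between these lines. Thus
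$$f(x)-g_{E_q}(x)=(2\pi)^{-r}e^{-\|x\|}\int_{\R^r}e^{it\cdot x}H(t+is)\,dt\ll\frac{e^{-\|x\|}}{N_q},$$
by the same proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $|E_q|_\infty=B_q/N_q$ and $|m_q|_\infty=C_q/\sqrt{N_q}$. The first is at most $1$ by the triangle inequality. By Lemma \ref{crude} the second satisfies $|m_q|_\infty^3\ll1/N_q$, so it is also at most $1$ for large $q$.

If \eqref{small} fails then $B_q^2/N_q^2\gg1$, while $\delta_{q;a_1,\dots,a_r}$ and all the main terms are $O(1)$, so the formula holds trivially. If \eqref{small} holds, the formula follows from Corollary \ref{gauss} and Lemma \ref{taylor} with $(m,E)=(m_q,E_q)$.
\end{proof}

\section{The size of $B_q(a,b)$ and extreme biases}

To pass from Theorem \ref{main} to Theorem \ref{extreme} we need some arithmetic information. The estimates below are known from \cite{La1}, and the character sums in the proof were evaluated in \cite[Section 3]{FiM}. We shorten the argument by working slightly to the right of $1$, where the Dirichlet series for $L'/L$ converges absolutely.

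\begin{pro}\label{cov}
For large $q$ we have $N_q=\phi(q)(\log q+O(\log\log q))$ and $B_q(1,-1)\leq-\phi(q)/2$. Moreover, there is an absolute constant $A$ such that
$$-A\phi(q)\leq B_q(a,b)\leq A\frac{\phi(q)}{\log q}\qquad\text{for all }(a,b)\in\mathcal{A}_2(q).$$
\end{pro}

\begin{proof}
Let $b(\chi):=\sum_{\gamma_\chi}(\frac14+\gamma_\chi^2)^{-1}$, and for a reduced class $u$ put
$$S(u):=\sum_{\chi\neq\chi_0}\chi(u)b(\chi).$$
Pairing $\chi$ with $\overline\chi$ shows that $N_q=S(1)$ and $B_q(a,b)=S(a/b)=S(b/a)$.

Let $\chi^*$ be the primitive character, of conductor $q_\chi^*$, that induces $\chi$. Set $h:=(\log q)^{-2}$ and $\sigma:=1+h$. For $\chi\neq\chi_0$, formulas (17) and (18) of \cite[Chapter 12]{Da} give under GRH
$$\sum_{\gamma_\chi}\frac{2\sigma-1}{(\sigma-\frac12)^2+\gamma_\chi^2}=\log\frac{q_\chi^*}{\pi}+\frac{\Gamma'}{\Gamma}\Big(\frac\sigma2+\frac{1-\chi(-1)}4\Big)+2\re\frac{L'}{L}(\sigma,\chi^*).$$
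Comparing term by term, the left side is $(1+O(h))b(\chi)$. Since $\frac{\Gamma'}{\Gamma}(1)-\frac{\Gamma'}{\Gamma}(\frac12)=2\log2$, there is an absolute constant $c_0$ with
\begin{equation}\label{bchi}
\begin{aligned}
b(\chi)={}&\log q_\chi^*+c_0-\chi(-1)\log2-\sum_{p}\sum_{k\geq1}\frac{\log p}{p^{k\sigma}}\Big(\chi^*(p^k)+\overline{\chi^*}(p^k)\Big)\\
&+O\big(h\,b(\chi)+h\big).
\end{aligned}
\end{equation}

We multiply by $\chi(u)$ and sum over $\chi\neq\chi_0$. In the main terms we may include $\chi_0$, for which $q_\chi^*=1$ and $\chi^*$ is identically $1$, at a cost of $O(1/h)$. Note that
$$\log q_\chi^*=\log q-\sum_{d\mid q,\ q_\chi^*\mid q/d}\Lambda(d),$$
and that $\chi^*(p)\neq0$ exactly when $q_\chi^*$ divides $q_p$, the largest divisor of $q$ prime to $p$. For $l\mid q$, the characters with $q_\chi^*\mid l$ correspond to the characters modulo $l$. Orthogonality modulo $q$, $q/d$ and $q_p$ therefore gives
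\begin{equation}\label{Su}
\begin{aligned}
S(u)={}&\mathbf{1}_{u=1}\,\phi(q)(\log q+c_0)-\mathbf{1}_{u=-1}\,\phi(q)\log2\\
&-U(u)-V(u)-V(u^{-1})+O\big(hN_q+h\phi(q)+1/h\big),
\end{aligned}
\end{equation}
where $U$ and $V$ are the non-negative quantities
$$U(u):=\sum_{\substack{d\mid q\\u\equiv1\bmod q/d}}\Lambda(d)\phi(q/d),\qquad V(u):=\sum_{\substack{p,\ k\geq1\\p^k\equiv u\bmod q_p}}\phi(q_p)\frac{\log p}{p^{k\sigma}}.$$

Since $\phi(q/d)\leq\phi(q)/\phi(d)$, the powers $d$ of a given prime $p$ contribute $\ll\phi(q)(\log p)/p$ to $U(u)$. Summing over $p\mid q$ gives $U(1)\ll\phi(q)\log\log q$. If $u\neq1$, every $d$ in the sum is a multiple of $q/(q,u-1)>1$. Then at most one prime contributes, and $U(u)\ll\phi(q)$.

In $V(u)$, the primes dividing $q$ contribute at most $\phi(q)\sum_p(\log p)/(p-1)^2\ll\phi(q)$. The other primes contribute at most
$$\phi(q)\sum_{\substack{n\geq1\\ n\equiv u\bmod q}}\frac{\log n}{n^\sigma}\leq\phi(q)\Big(1+\frac1q\sum_{l\geq1}\frac{\log(2lq)}{l^\sigma}\Big)\ll\phi(q)\Big(1+\frac{\log q}{qh^2}\Big)\ll\phi(q).$$

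Taking $u=1$ in \eqref{Su} now gives the estimate for $N_q$. The error in \eqref{Su} is therefore $O(\phi(q)/\log q)$. The remaining claims follow on taking $u\neq1$, as $U,V\geq0$ and $\log2>1/2$.
\end{proof}

As in \cite{La1}, the extreme biases come from the pair $1,-1$. We find the other competitors by counting.

\begin{proof}[Proof of Theorem \ref{extreme}]
By Theorem \ref{main}, Lemma \ref{crude} and Proposition \ref{cov},
\begin{equation}\label{short}
\delta_{q;a_1,\dots,a_r}-\frac1{r!}=\frac1{N_q}\sum_{j<k}\beta_{j,k}(r)B_q(a_j,a_k)+O\Big(\frac1{\log^2q}\Big)\ll\frac{1}{\log q}.
\end{equation}
This is the upper bound.

Call a reduced class $u$ exceptional if $|S(u)|>\phi(q)/\sqrt{\log q}$. The class $1$ is exceptional. By orthogonality $\sum_uS(u)=0$, so Proposition \ref{cov} gives
$$\sum_u|S(u)|=2\sum_u\max(S(u),0)\ll\frac{\phi(q)^2}{\log q}.$$
Hence there are only $O(\phi(q)/\sqrt{\log q})$ exceptional classes. Given $j<k$, set $a_j=1$ and $a_k=-1$. Choose the other $r-2$ classes in turn, so that the ratio of each to every class chosen before it is not exceptional. The classes are then distinct, and \eqref{short} becomes
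$$\delta_{q;a_1,\dots,a_r}-\frac1{r!}=\beta_{j,k}(r)\frac{B_q(1,-1)}{N_q}+O\Big(\frac{1}{\log^{3/2}q}\Big),\quad\text{where }\frac{B_q(1,-1)}{N_q}\leq-\frac1{3\log q}.$$

It remains to see that the $\beta_{j,k}(r)$ take both signs. As $r\geq3$, in $\beta_{1,r}(r)$ we may first integrate over $x_1>x_2$ and over $x_r<x_{r-1}$. This produces the factor $-e^{-(x_2^2+x_{r-1}^2)/2}$, so $\beta_{1,r}(r)<0$. On the other hand, by symmetry,
$$\sum_{j<k}\beta_{j,k}(r)=\frac1{r!}\sum_{j<k}\int_{\R^r}x_jx_kg_0(x)\,dx=0,$$
so some $\beta_{j,k}(r)$ is positive.
\end{proof}

\section{The asymptotic formula in two-way races}

Let $r=2$ and $V_q:=2N_q-2B_q(a_1,a_2)$. We conclude by deriving the formula of Fiorilli and Martin \cite{FiM},
\begin{equation}\label{two}
\delta_{q;a_1,a_2}=\frac12-\frac{C_q(a_1)-C_q(a_2)}{\sqrt{2\pi V_q}}+O\Big(\frac{C_q(1)^3}{V_q^{3/2}}\Big).
\end{equation}
By Proposition \ref{cov}, condition \eqref{small} holds and $V_q\asymp N_q$. The function $f-g_{E_q}$ is even, because $H$ is, and its integral over $\R^2$ is $0$. So its integral over the half-plane $W$ is also $0$. The translate $W-m_q$ differs from $W$ by a strip of width $O(C_q/\sqrt{N_q})$. Applying Theorem \ref{local} on this strip, we get
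$$\delta_{q;a_1,a_2}=G(m_q,E_q)+O\big(C_q/N_q^{3/2}\big).$$
For the Gaussian vector that defines $G(m_q,E_q)$, the first coordinate minus the second has mean $(C_q(a_2)-C_q(a_1))/\sqrt{N_q}$ and variance $V_q/N_q$. Hence, with $y:=(C_q(a_2)-C_q(a_1))/\sqrt{V_q}$,
$$G(m_q,E_q)=\frac1{\sqrt{2\pi}}\int_{-\infty}^ye^{-u^2/2}\,du=\frac12+\frac{y}{\sqrt{2\pi}}+O(|y|^3).$$
Since $1\leq C_q\leq C_q(1)$, this proves \eqref{two}.

\end{document}
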